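\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Stable and unstable multipoles of a charged scalar field on dRGT\\ and Reissner-Nordstr\"om-de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which multipoles of a charged scalar field can grow on a charged de Sitter black hole in dRGT massive gravity, with no restriction on the charge of the field. The answer depends on the sign of the linear term $\gamma r$ in the metric function. For $\gamma\le0$, which includes every subextremal Reissner-Nordstr\"om-de Sitter black hole, we prove that all multipoles $\ell\ge1$ are mode stable for every scalar charge and mass. The monopole is stable as well if the cosmological horizon is at most twice as large as the event horizon, or if $\gamma=0$ and $m_s^2\ge2\Lambda/3$. For $\gamma>0$ the instability is not confined to $\ell=0$. We construct growing modes for every $\ell$ and show that the highest unstable multipole of a massless field is of order $\gamma/\sqrt\Lambda$ as $\Lambda\to0$. The method also proves mode stability of the massless charged field on all subextremal Reissner-Nordstr\"om black holes, which was recently listed as an open problem. All results are analytic.
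\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The massive gravity of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT} has a family of static charged black holes \cite{Ghosh}. In these solutions the graviton mass produces a cosmological constant $\Lambda$ and a term $\gamma r$ in the metric function. Setting $\gamma=0$ with $\Lambda>0$ gives the Reissner-Nordstr\"om-de Sitter (RN-dS) geometry.

A scalar wave of charge $q$ can draw energy from a black hole of charge $Q$ \cite{Bekenstein}. Between an event horizon $r_h$ and a cosmological horizon $r_c$, and for $qQ>0$, this superradiance occurs at frequencies
\begin{equation}
\frac{qQ}{r_c}<\omega<\frac{qQ}{r_h}. \label{window}
\end{equation}
Numerical work showed that it makes the $\ell=0$ mode of RN-dS unstable, and found no instability at higher $\ell$ \cite{Zhu,KZ}. Burikham, Ponglertsakul and Tannukij \cite{BPT} reported the same pattern for dRGT black holes: growing modes at $\ell=0$, and none at $\ell=2$ for the parameters they sampled.

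Much less has been proved. On RN-dS, Besset \cite{Besset} obtained decay when $qQ$ is sufficiently small relative to the scalar mass. Besset and H\"afner \cite{BH} constructed the growing $\ell=0$ mode for small $qQ$, small mass and small $\Lambda$. They noted that $\ell\ge1$ is stable for small $qQ$, and they expected the instability to disappear for large $\Lambda$. For $\Lambda=0$, bound-state instabilities of massive fields have been excluded by showing that the potential has no well \cite{HodFlat,HuangMai}, but this argument does not address radiating modes. Gajic \cite{Gajic} proved mode stability of the massless field near extremality, together with a conformally coupled version for small $\Lambda$. He lists real-axis mode stability on the full subextremal Reissner-Nordstr\"om (RN) family as open, because integral transforms of Whiting type \cite{Whiting,CTdC} cover only part of the superradiant range.

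The closest method is that of Hintz \cite{Hintz}, who proved mode stability of neutral fields with $0\le m_s^2\le\sqrt2\,\Lambda$ on subextremal Kerr-de Sitter. He splits the radial interval at the point where the local frequency vanishes and uses a monotone current on each side. We follow the same two-sided strategy. The charged problem needs other currents, since the coupling $qQ$ is not bounded in terms of $\ell$ and since we allow arbitrarily large masses. Our current is a form of the invariant disk estimates for the Riccati equation \cite{FS}, and is related to the classical monotonicity theorems for the modulus of a complex solution \cite{Hartman}.

The purpose of this paper is to decide whether higher multipoles remain stable at every charge, and whether the term $\gamma r$ changes the answer. Sections \ref{sec:formal} and \ref{sec:gamma} describe the background, and section \ref{sec:wave} gives the radial equation. In section \ref{sec:dS} we prove a stability bound valid for every $\gamma$ (Theorem \ref{thm:all}) and the stability of all $\ell\ge1$ for $\gamma\le0$ (Theorem \ref{thm:neg}). Section \ref{sec:flat} treats the asymptotically flat case (Theorem \ref{thm:flat}). In section \ref{sec:grow} we construct growing modes with arbitrary $\ell$ for $\gamma>0$ (Theorem \ref{thm:grow}). Section \ref{sec:concl} concludes, and the appendix verifies the inequalities used in section \ref{sec:dS}.

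\section{Formalism}\label{sec:formal}

The background is \cite{Ghosh}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}+\gamma r-\frac{\Lambda}{3}r^2 ,
\end{equation}
with electric potential $A_0=-Q/r$. As in most of \cite{BPT}, the constant $\epsilon$ that the theory allows in $f$ is set to zero. Except in section \ref{sec:flat}, we assume that $\Lambda>0$ and that there are three distinct horizons $0<r_m<r_h<r_c$. The fourth root of $f$ is then negative, and we call it $-r_n$. With $a=\Lambda/3$,
\begin{equation}
\Delta\equiv r^2f=a\,d_md_hd_cd_n,\qquad
d_m=r-r_m,\quad d_h=r-r_h,\quad d_c=r_c-r,\quad d_n=r+r_n .
\end{equation}
All four factors are positive in the static region $r_h<r<r_c$. Put $S=r_m+r_h$ and $\delta=r_n-r_c$. The coefficients of $r^3$ and $r^2$ in $\Delta$ give
\begin{equation}
\gamma=a(S-\delta),\qquad 1=a(r_cr_n+S\delta-r_mr_h). \label{vieta}
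\end{equation}

\section{Effects of $\gamma$ on the horizons}\label{sec:gamma}

Our stability bounds involve the dimensionless number
\begin{equation}
\lambda_*=a(r_c-r_h)(r_c+r_n)=a(r_c-r_h)(2r_c+\delta).
\end{equation}
If $\gamma\le0$, then $\delta\ge S$ by (\ref{vieta}). Hence $r_n>r_c$ and $S\delta>r_mr_h$, so $ar_cr_n<1$. If $\gamma\ge0$, then $\delta\le S<2r_h$. It follows that
\begin{equation}
\lambda_*<2ar_cr_n<2\quad(\gamma\le0),\qquad\qquad
\lambda_*<2ar_c^2\quad(\gamma\ge0). \label{lamstar}
\end{equation}

For positive $\gamma$ the number $\lambda_*$ can be arbitrarily large. Fix $M$, $Q$ and $\gamma>0$ such that
\begin{equation}
\gamma r^3+r^2-2Mr+Q^2\ \text{ has two simple positive roots}. \label{cubic}
\end{equation}
This holds, for example, if $0<|Q|<M$ and $\gamma$ is small. As $\Lambda\to0$, the numbers $r_m,r_h,r_n$ have finite positive limits while $r_c\to\infty$. By (\ref{vieta}),
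\begin{equation}
ar_c=\gamma+O(1/r_c),\qquad \lambda_*\sim\gamma r_c\sim\frac{3\gamma^2}{\Lambda}. \label{largerc}
\end{equation}

\section{Linear perturbations}\label{sec:wave}

Let $\Phi=e^{-i\omega t}R(r)Y_{\ell m}$ be a test field of charge $q$ and mass $m_s\ge0$. Write $\mu=qQ$ and $\lambda=\ell(\ell+1)$. The Klein-Gordon equation becomes
\begin{equation}
(\Delta R')'+\Big(\frac{K^2}{\Delta}-P\Big)R=0,\qquad K=r(\omega r-\mu),\qquad P=\lambda+m_s^2r^2, \label{radial}
\end{equation}
where a prime denotes $d/dr$. The map $(\omega,\mu,R)\to(-\bar\omega,-\mu,\bar R)$ is a symmetry, so we take $\mu\ge0$. We will use the operator $\cL\psi=(\Delta\psi')'/\psi$. For $\chi>0$, define a coordinate $s$ by $ds=dr/(\chi^2\Delta)$ and denote $d/ds$ by a dot. Then for any function $v$,
\begin{equation}
\ddot v/v=\chi^4\Delta\,\big(\cL(\chi v)-\cL\chi\big). \label{liouville}
\end{equation}

\section{Quasinormal modes for positive $\Lambda$}\label{sec:dS}

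\subsection{Boundary condition}

A quasinormal mode (QNM) is a nonzero solution of (\ref{radial}) that is ingoing at $r_h$ and outgoing at $r_c$:
\begin{equation}
R=d_h^{\,-iK(r_h)/\Delta'(r_h)}\times(\text{analytic at }r_h),\qquad
R=d_c^{\,iK(r_c)/\Delta'(r_c)}\times(\text{analytic at }r_c). \label{BC}
\end{equation}
We call a multipole \emph{mode stable} if it has no QNM with $\Im\omega\ge0$, so that undamped modes are excluded along with growing ones.

For $\Im\omega\ge0$ both exponents in (\ref{BC}) have nonnegative real part. The Frobenius series therefore define solutions $R_h$ and $R_c$ with leading coefficient $1$. They are holomorphic in $\omega$ near the closed upper half plane and continuous in the other parameters. The QNMs are the zeros of their Wronskian. The following reduction is standard; compare \cite{KZ,Hintz}.

\begin{lemma}\label{lem:reduce}
A QNM with real $\omega$ satisfies (\ref{window}), unless $\mu=\omega=0$, $P\equiv0$ and $R$ is constant. If $P\not\equiv0$ and no $\mu>0$ admits a QNM in the range (\ref{window}), then the multipole is mode stable for every $\mu$.
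\end{lemma}

\begin{proof}
For real $\omega$ the flux $\Delta\Im(\bar RR')$ is constant. Thus $-K(r_h)|R(r_h)|^2=K(r_c)|R(r_c)|^2$, and both moduli are nonzero. Either $K(r_h)$ and $K(r_c)$ have opposite signs, which is (\ref{window}), or $\omega=\mu=0$.

If $\omega=\mu=0$, or if $\Im\omega>0$, we may multiply (\ref{radial}) by $\bar R$ and integrate without boundary terms:
\begin{equation}
\int_{r_h}^{r_c}\big(\Delta|R'|^2+P|R|^2\big)dr=\int_{r_h}^{r_c}\Big(\omega-\frac\mu r\Big)^2\frac{r^4|R|^2}{\Delta}\,dr . \label{energy}
\end{equation}
For $\omega=\mu=0$ this forces $R$ to be constant and $P\equiv0$. For $\Im\omega>0$, the imaginary part of (\ref{energy}) shows that $\Re\omega$ is a weighted mean of $\mu/r$. The real part then gives $\Im\omega\le\mu/r_h-\mu/r_c$.

So there are no growing modes at $\mu=0$, and they stay in a bounded set while $\mu$ is bounded. By the argument principle their number can change only when a zero of the Wronskian lies on the real axis. Under the hypothesis this never happens.
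\end{proof}

\subsection{Exclusion of real modes by a monotone current}

Fix $\omega$ in the range (\ref{window}). Then $K$ changes sign at $r_0=\mu/\omega\in(r_h,r_c)$. Define
\begin{equation}
y=r-r_0,\qquad H=\frac{\Delta}{y^2},\qquad I_-=(r_h,r_0),\qquad I_+=(r_0,r_c).
\end{equation}
We split the potential as $P=p+E$. The part $p$ will be included in a local wave number, and the part $E$ will be controlled by the convexity of the inverse wave number.

\begin{proposition}
Let $\sigma>0$ and $E$ be smooth on $[r_h,r_c]$. Put $p=P-E$ and $\Theta=Hp/r^2$. Suppose that
\begin{enumerate}
\item[(i)] $y\,\big(\ln[r/(\sigma^2|y|)]\big)'<0$ on $[r_h,r_c]\setminus\{r_0\}$;
\item[(ii)] $\cL(\sigma/r)\le E\le\cL\big(1/(\sigma|y|)\big)$ on $I_\pm$;
\item[(iii)] $H\Theta'/\sigma^2$ is nondecreasing on each of $I_-$ and $I_+$.
\end{enumerate}
Then $\omega$ is not a QNM frequency.
\end{proposition}

\begin{proof}
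Put $\chi=\sigma/r$, $v=R/\chi$ and $\theta=\Theta/\omega^2=\Delta p/K^2$. By (\ref{liouville}), the radial equation reads
\begin{equation}
\ddot v+(\kappa^2-W)v=0,\qquad \kappa^2=\chi^4K^2(1-\theta),\qquad W=\chi^4\Delta(E-\cL\chi)\ge0 .
\end{equation}
The function $H\Theta'$ vanishes at both horizons. By (iii), $\theta$ is therefore nondecreasing on $I_-$ and nonincreasing on $I_+$, and it also vanishes at the horizons. Hence there are $r_1\le r_0\le r_2$ such that $\kappa^2>0$ on $J_-=(r_h,r_1)$ and on $J_+=(r_2,r_c)$, while $\kappa^2\le0$ on $(r_1,r_2)$.

On $J_\pm$ take $\kappa>0$ and write
\[
g\equiv\frac1\kappa=g_0\beta,\qquad g_0=\frac{1}{\chi^2|K|}=\frac{r}{\omega\sigma^2|y|},\qquad\beta=(1-\theta)^{-1/2}.
\]
Since $\chi g_0=1/(\omega\sigma|y|)$, equation (\ref{liouville}) and the upper bound in (ii) give $\ddot g_0\ge Wg_0$. Moreover,
\[
\ddot g=\beta\ddot g_0+\frac1{g_0}\frac{d}{ds}\big(g_0^2\dot\beta\big),\qquad
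g_0^2\dot\beta=\frac{\beta^3}{2\omega^4}\,\frac{H\Theta'}{\sigma^2}.
\]
On $J_-$ the last expression is a product of nonnegative nondecreasing functions. On $J_+$ its negative is a product of nonnegative nonincreasing functions. It is thus nondecreasing on both, and
\begin{equation}
\ddot g/g\ge W\ge0\qquad\text{on }J_\pm. \label{convex}
\end{equation}
By (i) and the monotonicity of $\theta$, the function $A=g/\dot g$ is positive on $J_-$ and negative on $J_+$, and $A=O(1/\Delta)$ at the horizons.

Suppose now that $R$ is a QNM. The flux $j=\Im(\bar v\dot v)$ is a positive constant, so $v$ has no zeros. Write $\dot v/v=X+iY$, so that
\[
\dot X=Y^2-X^2-\kappa^2+W,\qquad \dot Y=-2XY,\qquad Y=j/|v|^2 .
\]
Put $n=X^2+(Y-\kappa)^2$, and define on $J_\pm$ the current
\begin{equation}
\cG=|v|^2\,(X-An).
\end{equation}
We have
\[
\frac{d}{ds}\big(|v|^2X\big)=|v|^2(X^2+Y^2-\kappa^2+W),\qquad
\frac{d}{ds}\big(|v|^2n\big)=2|v|^2\big[WX-\dot\kappa(Y-\kappa)\big].
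\]
Using $\dot\kappa=-\kappa/A$ and $1-\dot A=A^2\ddot g/g$, we obtain $\dot\cG=|v|^2[A^2n\,\ddot g/g+W(1-2AX)]$. This can be rearranged as
\begin{equation}
\dot\cG=|v|^2\Big[W(1-AX)^2+A^2\Big(\frac{\ddot g}{g}-W\Big)X^2+A^2\frac{\ddot g}{g}(Y-\kappa)^2\Big], \label{identity}
\end{equation}
which is nonnegative by (\ref{convex}). Since $K(r_h)<0<K(r_c)$, the condition (\ref{BC}) gives $\dot v/v=i\kappa+O(\Delta)$ at both horizons. So $\cG\to0$ at both.

The current does not vanish identically on either interval. Indeed, $\dot g$ is nonzero and tends to zero at the horizon, so $\ddot g>0$ on some subinterval. If $\cG\equiv0$, then (\ref{identity}) forces $Y=\kappa$ there. Then $|v|^2=jg$ and $X=1/(2A)$, which gives $\cG=|v|^2/(4A)\ne0$, a contradiction.

Consequently $\cG$ exceeds a positive constant near $r_1$, and lies below a negative constant near $r_2$. Since $|v|^2X\ge\cG$ on $J_-$ and $|v|^2X\le\cG$ on $J_+$,
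\[
|v|^2X\big|_{r_1}>0>|v|^2X\big|_{r_2}.
\]
But between $r_1$ and $r_2$ the derivative of $|v|^2X$ is $|\dot v|^2+(W-\kappa^2)|v|^2\ge0$. This is a contradiction.
\end{proof}

The frequency enters (i)--(iii) only through $r_0$. This is why the criterion gives results that are uniform in the charge.

\subsection{Results}

Our main choice for $E$ is
\begin{equation}
E_*=a\,d_h(d_n-d_c)=a(r-r_h)(2r+\delta),\qquad
\lambda_*-E_*=a\,d_c(2d_h+r_c+r_n). \label{Estar}
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:check}
Conditions (i)--(iii) hold for every $r_0\in(r_h,r_c)$ in each of the following cases.
\begin{enumerate}
\item[(A)] $\gamma$ is arbitrary, $\sigma=1$, $E=E_*$, and $p$ is a nonnegative linear combination of $1$, $r^2+r_c^2/6$ and $\lambda_*-E_*$.
\item[(B)] $\gamma\le0$, $\sigma^2=r+r_0$, $E=E_*$, and $p$ is a nonnegative linear combination of $1$, $r^2$, $d_c$ and $rd_c$.
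\item[(C)] $\gamma\le0$, $r_c\le2r_h$, $\sigma=r$, $E=0$, and $p=m_s^2r^2$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:all}
For any $\gamma$, the multipole $\ell$ is mode stable for every $q$ if
\begin{equation}
\ell(\ell+1)\ge\lambda_*+\tfrac16m_s^2r_c^2 . \label{bound}
\end{equation}
\end{theorem}

\begin{proof}
We have $P-E_*=(\lambda-\lambda_*-m_s^2r_c^2/6)+m_s^2(r^2+r_c^2/6)+(\lambda_*-E_*)$. Apply case (A), the Proposition and Lemma \ref{lem:reduce}.
\end{proof}

\begin{theorem}\label{thm:neg}
Let $\gamma\le0$.
\begin{enumerate}
\item[(a)] Every multipole $\ell\ge1$ is mode stable for all $q$ and all $m_s\ge0$.
\item[(b)] If $\gamma=0$ and $m_s^2r_c^2\ge\lambda_*$, then $\ell=0$ is mode stable for all $q$. This includes all $m_s^2\ge2\Lambda/3$.
\item[(c)] If $r_c\le2r_h$, then $\ell=0$ is mode stable for all $q$ and all $m_s\ge0$, apart from the constant solution at $q=m_s=0$.
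\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (\ref{lamstar}), $\lambda\ge2>\lambda_*$, and by (\ref{Estar}),
\[
P-E_*=(\lambda-\lambda_*)+m_s^2r^2+2a\,rd_c+a(r_c+r_n-2r_h)\,d_c .
\]
All coefficients are nonnegative, so case (B) applies.

(b) Here $\delta=S>0$, and $\lambda_*<2ar_c^2$ by (\ref{lamstar}). Case (B) applies because
\[
P-E_*=\Big(m_s^2-\frac{\lambda_*}{r_c^2}\Big)r^2+\Big(2a-\frac{\lambda_*}{r_c^2}\Big)rd_c+\frac{ar_h\delta}{r_c}\,d_c .
\]

In both cases the Proposition and Lemma \ref{lem:reduce} complete the proof.

(c) Case (C) excludes real modes in the range (\ref{window}) for all $m_s\ge0$, and Lemma \ref{lem:reduce} gives the claim for $m_s>0$. A growing mode at $m_s=0$ would persist for small $m_s>0$ by Hurwitz's theorem, so there is none.
\end{proof}

The exception at $\ell=0$ cannot be removed. On RN-dS, light and weakly charged fields have a growing monopole once $r_c/r_h>5.1$ \cite{BH}. Part (c) confirms, with an explicit range, the expectation stated there that the instability is absent for large $\Lambda$. Theorem \ref{thm:neg} also rules out the growing modes of heavy fields near $r_c=r_h$ that were proposed on the basis of a WKB calculation in \cite{HodNariai}.

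Theorem \ref{thm:all} covers the backgrounds in Tables II and III of \cite{BPT}, where $M=1$, $Q=0.9$, $\gamma=0.02$, $m_s=0.2$ and $\Lambda\ge0.01$. For these values $f<0$ on $r\ge20$, so $r_c<20$. The equation $f(r_c)=0$ gives $ar_c^2<1+\gamma r_c<1.4$. By (\ref{lamstar}), the right side of (\ref{bound}) is then less than $2.8+2.7<6$. The stability of $\ell=2$ reported there therefore holds for every $q$ and every $\ell\ge2$. It also follows that the undamped frequencies listed in those tables do not satisfy (\ref{BC}).

\section{Quasinormal modes for vanishing $\Lambda$}\label{sec:flat}

Now let $\Lambda=\gamma=m_s=0$ and $0<|Q|<M$, so that $\Delta=d_md_h$. Let $dr_*=dr/f$. For real $\omega\ne0$, the outgoing solution at infinity is the one with
\begin{equation}
rR=\exp\Big(i\int\big(\omega-\frac\mu r\big)dr_*\Big)\big(1+O(r^{-1})\big), \label{flatBC}
\end{equation}
where the remainder has derivative $O(r^{-2})$. For $\Im\omega>0$ it is the decaying solution.

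\begin{theorem}\label{thm:flat}
On a subextremal RN black hole, the massless charged scalar field has no QNM with $\Im\omega\ge0$ and $\omega\ne0$, for any $q$ and any $\ell\ge0$.
\end{theorem}

\begin{proof}
Let $\omega$ be real. Conservation of flux leaves only $0<\omega<\mu/r_h$. We repeat the proof of the Proposition with $r_c=\infty$, $\sigma=1$ and $E=0$.

Condition (i) holds because $y(\ln(r/|y|))'=-r_0/r$. Condition (ii) reads $-rf'\le0\le-yH'$, and it holds because $f$ increases while $H=d_md_h/y^2$ increases on $I_-$ and decreases on $I_+$. For (iii), put $x=1/r$ and $x_i=1/r_i$. Then $\Theta=\lambda h$ and $H\Theta'=-\lambda h\,\partial_xh$, where
\[
h=\frac{H}{r^2}\propto x^2\,\frac{x_h-x}{|x-x_0|}\,\frac{x_m-x}{|x-x_0|}.
\]
For $x>x_0$, $h$ is a product of the positive, decreasing, convex functions $x_h-x$, $x_m-x$ and $x^2/(x-x_0)^2$. For $x<x_0$, the three displayed factors are positive, increasing and convex. In both cases $h\,\partial_xh$ increases with $x$, which gives (iii).

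It remains to check the behaviour at infinity. There $\theta$, $H\Theta'$ and $\dot g$ tend to zero and $A=O(r^2)$. By (\ref{flatBC}), $X$ and $Y-\kappa$ are $O(r^{-2})$. Hence $\cG\to0$, and the rest of the proof is unchanged.

Suppose next that there is a mode with $\Im\omega>0$. We compare with RN-dS at the same $M,Q,q$, with $m_s^2=2\Lambda/3$ and $\Lambda\to0$. The function $\phi=rR$ obeys $\partial_{r_*}^2\phi+(\omega^2+U)\phi=0$, where
\[
U=-\frac{2\omega\mu}{r}+\frac{\mu^2}{r^2}-f\Big(\frac{\lambda}{r^2}+\frac{2M}{r^3}-\frac{2Q^2}{r^4}\Big)=O(1/r)
\]
uniformly in $\Lambda$. Fix a large radius and measure $r_*$ from it. Beyond that radius, and for $\omega$ in a small disk around the mode, the decaying solution has $\partial_{r_*}\ln\phi=i\omega+z$. Here $z$ is the small fixed point of the contraction
\[
z(r_*)=\int_{r_*}^\infty e^{2i\omega(s-r_*)}\,(U+z^2)(s)\,ds .
\]
The contraction is uniform in $\Lambda$, and $U$ converges locally uniformly as $\Lambda\to0$. So $z$ converges, and so does the ingoing Frobenius solution. The Wronskians therefore converge on the disk. The limit is not identically zero, because (\ref{energy}) confines its zeros to a bounded set. By Hurwitz's theorem RN-dS would have a growing mode for small $\Lambda$, contrary to Theorem \ref{thm:neg}(a,b).
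\end{proof}

The real-frequency part of Theorem \ref{thm:flat} is the statement described as open in Remark 1.4 of \cite{Gajic}. The integrated energy estimates of that paper are conditional on it away from extremality and small $|qQ|$.

\section{Analytic calculation of growing modes for positive $\gamma$}\label{sec:grow}

We now show that Theorem \ref{thm:neg}(a) fails for arbitrarily small $\gamma>0$. The growing monopole of RN-dS descends from the constant solution at $\omega=0$ \cite{BH}. When $\gamma r_c\gg\lambda$, the centrifugal term is a small perturbation in the region where $f\approx\gamma r$, and the same mechanism acts on higher multipoles.

\begin{theorem}\label{thm:grow}
Fix $M$, $Q$ and $\gamma>0$ satisfying (\ref{cubic}). There are constants $N_0,\mu_0,C$ with the following property. If
\begin{equation}
\mu\ge\mu_0,\qquad N\equiv\frac{\gamma r_c}{\mu}\ge N_0,\qquad \ell(\ell+1)+m_s^2r_c^2\le\frac{\gamma r_c}{N^2}, \label{regime}
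\end{equation}
then the multipole $\ell$ has a growing QNM, and its frequency satisfies
\begin{equation}
\Big|\,\omega-\frac{qQ}{r_c}-i\gamma\frac{\ln N}{N^2}\Big|\le\frac{C\gamma}{N^2}. \label{freq}
\end{equation}
\end{theorem}

\begin{proof}
All constants below depend only on $M,Q,\gamma$. We take $\mu$ and $N$ large, which makes $\Lambda$ small, so that (\ref{largerc}) applies. Write
\[
\omega=\gamma\Omega,\qquad \Omega=\frac1N+\frac{i\zeta}{N^2},\qquad |\zeta-\ln N|\le\tfrac12\ln N .
\]
Then $\Im\omega>0$. By (\ref{regime}), $P\le\mu/N$ on $[r_h,r_c]$. On this interval we also have $f\le Cr$ and $|f'|\le C$.

Use the radius $\rho=\gamma r/\mu$, which equals $N$ at $r_c$. Put $\hat\Delta=\gamma^2\Delta/\mu^3$ and $\hat K=\rho(\Omega\rho-1)$. For $\rho$ bounded away from zero,
\begin{equation}
\hat\Delta=\rho^3\Big(1-\frac\rho N\Big)\Big(1+O\Big(\frac1{\mu\rho}\Big)\Big). \label{Dhat}
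\end{equation}
The radial equation and the equation for $z=\hat\Delta\,\partial_\rho R/R$ are
\begin{equation}
\partial_\rho(\hat\Delta\,\partial_\rho R)=\Big(\frac P\mu-\frac{\hat K^2}{\hat\Delta}\Big)R,\qquad
\partial_\rho z=\frac P\mu-\frac{\hat K^2+z^2}{\hat\Delta}. \label{scaled}
\end{equation}
We estimate $z$ at $\rho=N/2$ for the ingoing solution and for the outgoing one.

\emph{Inner region, $\rho\le\eta$.} The constant $\eta\le1$ is fixed below. For the ingoing solution put $v=r^{1/2}R$ and $ds=dr/(rf)$. By (\ref{liouville}),
\[
\ddot v+(k^2-W)v=0,\qquad k^2=(\omega r-\mu)^2-fP,\qquad W=f\Big(\frac f4+\frac{rf'}2\Big).
\]
We choose the root $k=\mu(1+O(1/N))$. It satisfies $\Im k<0$ and $|k'|\le C/N$. The function $w=(\dot v-ikv)/(\dot v+ikv)$ vanishes at $r_h$ and obeys
\[
\dot w=-2ikw-\frac{iW}{2k}(1-w)^2-\frac{\dot k}{2k}(1-w^2).
\]
The first term decreases $|w|$. As long as $|w|\le1$, we therefore have
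\[
|w|\le2\int\frac{|W|+|\dot k|}{|k|}\,ds\le\frac C\mu\int_{r_h}^{\eta\mu/\gamma}dr\le C\eta .
\]
Fix $\eta$ so that $|w|\le1/4$ throughout. Since $z=\rho\,(\dot v/v-f/2)/\mu$ and $\dot v/v=ik(1+w)/(1-w)$, we obtain
\begin{equation}
|z(\eta)|\le C,\qquad \Im z(\eta)\ge\eta/2 .
\end{equation}

\emph{Intermediate region, $\eta\le\rho\le N/2$.} Normalize $R=1$ at $\rho=\eta$ and put $u=\hat\Delta\,\partial_\rho R$. Here $\hat\Delta\ge\rho^3/3$, and the coefficient of $R$ in (\ref{scaled}) is $O(1/\rho)$. Integrating twice gives
\[
|R(\rho)|\le C+C\int_\eta^\rho\frac{|R(\rho')|}{\rho'^3}\,d\rho'.
\]
By Gronwall's inequality $|R|\le C$, and hence $|u|\le CL(\rho)$ with $L(\rho)=1+\ln(\rho/\eta)$.

We also need a lower bound on $R$. In this region $\Im\hat K^2<0$, so $\Im(\bar Ru)$ increases and is at least $\eta/2$. For $\eta\le\rho_1\le\rho$ it follows that
\[
|R(\rho_1)|\ge\frac{1}{CL(\rho_1)},\qquad |R(\rho)-R(\rho_1)|\le\frac{CL(\rho_1)}{\rho_1^2}.
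\]
For a sufficiently large fixed $\rho_1$, $|R|$ is thus bounded below on $[\rho_1,N/2]$. There $|z|\le CL(\rho)$, and $\int|z|^2d\rho/\hat\Delta\le C$. By (\ref{Dhat}), $\hat K^2/\hat\Delta=1/\rho+O(1/N)+O(1/\rho^2)$. Integrating the second equation in (\ref{scaled}) from $\rho_1$ gives
\begin{equation}
z_{\rm in}(N/2)=-\ln N+O(1). \label{zin}
\end{equation}

\emph{Outer region, $N/2\le\rho\le N$.} The outgoing solution has $z(N)=i\hat K(N)=-\zeta$. Put $\tau=N-\rho$ and $e=z+\zeta$, which is analytic at $\tau=0$ and vanishes there. We have $\hat\Delta\ge N^2\tau/16$ and $|\hat K^2+\zeta^2|\le CN\tau$. So (\ref{scaled}) gives
\[
|\partial_\tau e|\le\frac CN+\frac{C(\ln N+|e|)}{N^2}\,\frac{|e|}{\tau}.
\]
On any interval $(0,\tau_1]$ where $|e|\le\ln N$, the finite number $B=\sup|e|/\tau$ obeys $B\le C/N+CB\ln N/N^2$. Hence $B\le2C/N$ and $|e|\le C$. By continuity this bound extends to $\tau=N/2$, and
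\begin{equation}
z_{\rm out}(N/2)=-\zeta+O(1). \label{zout}
\end{equation}

\emph{Matching.} Neither solution vanishes at $\rho=N/2$, so $z_{\rm out}-z_{\rm in}$ is holomorphic in $\zeta$ on the disk. By (\ref{zin}) and (\ref{zout}) it equals $\ln N-\zeta+O(1)$. Rouch\'e's theorem gives a zero, which must satisfy $\zeta=\ln N+O(1)$. This is a QNM with $\Im\omega>0$, and (\ref{freq}) follows because $\gamma/N=\mu/r_c$.
\end{proof}

For a massless field, let $\ell_{\max}$ be the highest multipole that has a growing mode for some $q$. Choose $\mu=\gamma r_c/N_0$, which exceeds $\mu_0$ for small $\Lambda$. At this single charge, all multipoles with $\ell(\ell+1)\le\gamma r_c/N_0^2$ are unstable. Together with Theorem \ref{thm:all} and (\ref{largerc}), this gives
\begin{equation}
\frac{1-o(1)}{N_0}\sqrt{\frac{3\gamma^2}{\Lambda}}\;\le\;\ell_{\max}\;\le\;\big(1+o(1)\big)\sqrt{\frac{3\gamma^2}{\Lambda}}\qquad(\Lambda\to0). \label{lmax}
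\end{equation}
In this limit the bound (\ref{bound}) is therefore sharp up to a constant factor.

\section{Conclusions}\label{sec:concl}

The sign of $\gamma$ decides whether the charged superradiant instability of de Sitter black holes is confined to the monopole. For $\gamma\le0$, and in particular in general relativity, we have proved that it is confined, for every charge and mass of the field. On RN-dS a growing mode requires all three of $\ell=0$, $m_s^2<2\Lambda/3$ and $r_c>2r_h$. On asymptotically flat RN the massless field has no growing mode and no real mode with $\omega\ne0$.

For $\gamma>0$, the stability of $\ell=2$ observed in \cite{BPT} is rigorous for the backgrounds tested there, but it does not extend to the whole family. Any given multipole becomes unstable at a suitable charge once $\Lambda$ is small enough, and the unstable multipoles reach up to order $\gamma/\sqrt\Lambda$.

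These results concern mode solutions of a test field; decay estimates and back-reaction are not treated. We have not located the exact boundary of the $\ell=0$ instability or the best constant in (\ref{lmax}). Extremal backgrounds and $\Lambda<0$ also lie outside our analysis.

\appendix

\section{Proof of Lemma \ref{lem:check}}

We repeatedly use the fact that sums and products of nonnegative, convex functions that are all nondecreasing, or all nonincreasing, are again of the same kind. Write $\nu=r+r_0$, $x=1/r$, $x_i=1/r_i$ and $h=H/r^2$.

\subsection{Condition (i)}

For $\sigma^2=1$, $\nu$ and $r^2$, the expression in (i) equals
\[
-\frac{r_0}{r},\qquad-\frac{r^2+r_0^2}{r\nu},\qquad-\frac{2r-r_0}{r}
\]
respectively. The last is negative in case (C) because $2r\ge2r_h\ge r_c>r_0$.

\subsection{Condition (ii)}

Put $T=-yH'=2\Delta/y^2-\Delta'/y$. Differentiating $\Delta=ad_md_hd_cd_n$ gives
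\begin{align*}
E_*+rf'&=\frac a{r^2}\big[r_md_h(rd_n+r_nd_c)+r_hd_md_cd_n\big],\\
T-E_*&=a\Big[\frac{d_h(d_m-y)}{y}\Big(d_n-d_c+\frac{d_cd_n}{y}\Big)+\frac{d_md_cd_n(d_h-y)}{y^2}\Big],\\
T&=\frac a{|y|}\Big[d_md_h\Big(d_c-d_n+\frac{2d_cd_n}{|y|}\Big)+d_cd_n(d_m+d_h)\Big]\qquad(y<0).
\end{align*}
On $I_+$ we have $0<y<d_h<d_m<d_n$. On $I_-$ we have $|y|<d_c$, and so $T\ge2ad_hd_n$. Therefore, for every $\gamma$,
\begin{equation}
E_*\ge-rf',\qquad T\ge E_*\ \text{ on }I_+,\qquad T\ge2\max(E_*,0)\ \text{ on }I_- . \label{three}
\end{equation}
If $\gamma\le0$, then $\delta>0$, so $E_*\ge0$ and $T\ge0$.

In case (A), $\cL(1/r)=-rf'$ and $\cL(1/|y|)=T$, so (ii) follows from (\ref{three}).

In case (B),
\[
\cL\frac{\sqrt\nu}{r}=-\Big(1-\frac r{2\nu}\Big)rf'-\frac{\Delta}{4\nu^2},\qquad
\cL\frac1{\sqrt\nu\,|y|}=\Big(1+\frac y{2\nu}\Big)T+\frac{3\Delta}{4\nu^2}.
\]
The first is at most $\max(0,-rf')\le E_*$. The factor $1+y/(2\nu)$ exceeds $1$ on $I_+$ and $1/2$ on $I_-$, so the second is at least $E_*$.

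In case (C), $\cL(\sigma/r)=0$. For $\psi=1/(r|y|)$ we have $\Delta\psi'=-\operatorname{sgn}(y)\,H\,(2r-r_0)/r^2$. Both $H$ and $(2r-r_0)/r^2$ are positive, nondecreasing on $I_-$ and nonincreasing on $I_+$. Hence $\cL\psi\ge0$.

\subsection{Condition (iii) on $I_-$}

Condition (iii) is preserved under nonnegative linear combinations of $p$, so we may treat each listed function separately. On $I_-$,
\[
h=a\Big(1-\frac{r_m}r\Big)\Big(1-\frac{r_h}r\Big)d_n\,\frac{d_c}{|y|}\,\frac1{|y|}.
\]
As functions of $x$, the quantities
\[
1-r_mx,\qquad 1-r_hx,\qquad r,\qquad d_n,\qquad \frac1{|y|}=\frac{x}{r_0x-1},\qquad \frac{d_c}{|y|}=1+\frac{r_c-r_0}{|y|}
\]
are positive, decreasing and convex. The same is then true of $\Theta=hp$ for $p=1$, $r^2$, $d_c$, $rd_c$ and $d_hd_c$. These generate every $p$ in cases (A) and (B). Thus $r^2\Theta'=-\partial_x\Theta$ is nonnegative and nondecreasing in $r$.

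Both $h$ and $h/\nu$ increase with $r$, the latter because $|y|\nu=r_0^2-r^2$. So $H\Theta'/\sigma^2=(h/\sigma^2)(r^2\Theta')$ is nondecreasing in cases (A) and (B).

In case (C), $H\Theta'/\sigma^2=m_s^2hH'$. This is nondecreasing because $H=ad_md_hd_n(d_c/|y|)(1/|y|)$ is increasing and convex in $r$.

\subsection{Condition (iii) on $I_+$}

\emph{Case (A).} For $x_c<x<x_0$ we have $h=(x-x_c)\Pi$, where
\[
\Pi\propto(x+x_n)\,\frac{x_h-x}{x_0-x}\,\frac{x_m-x}{x_0-x}
\]
is positive, increasing and convex in $x$. With $G=(x-x_c)p$,
\[
-H\Theta'=h\,\partial_x\Theta=\Pi^2(x-x_c)\,\partial_xG+(x-x_c)\,G\,\Pi\,\partial_x\Pi .
\]
We must show that this is nondecreasing in $x$. It is enough to have
\[
\Xi[p]\equiv\partial_x\big((x-x_c)\,\partial_xG\big)\ge0,
\]
since then $(x-x_c)\partial_xG$ and $G$, which vanish at $x_c$, are nonnegative and nondecreasing. With $\xi=r/r_c$, direct differentiation gives
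\[
\Xi[1]=1,\qquad\Xi[\xi]=2\xi^3-\xi^2,\qquad\Xi[\xi^2]=6\xi^4-6\xi^3+\xi^2 .
\]
Hence
\[
\Xi\big[\xi^2+\tfrac16\big]=6\big(\xi^2-\tfrac12\xi-\tfrac1{12}\big)^2+\tfrac12\big(\xi-\tfrac12\big)^2\ge0 .
\]
Finally, $\lambda_*-E_*=2ar_c^2(1-\xi)(\xi+b)$ with $b=(r_c+r_n-2r_h)/(2r_c)>\frac12-\xi$. Therefore
\[
\Xi[(1-\xi)(\xi+b)]=(1-\xi)\big[b(1+\xi+2\xi^2)+6\xi^3-2\xi^2\big]
\ge\tfrac12(1-\xi)\big[(1-2\xi)^2(1+2\xi)+\xi\big]\ge0 .
\]

\emph{Case (B).} Write $H=aF\,d_cd_n$ with $F=d_md_h/y^2$. On $I_+$ the function $F$ is positive, decreasing and convex in $r$. The product $d_cd_n$ is positive and decreasing, with derivative $-(2r+\delta)$. We must show that $-H\Theta'/\nu$ is nonincreasing.

For $p=1$, $d_c$ and $rd_c$, the function $\Theta=aF\,d_c\,(d_n/r)(p/r)$ is a product of positive, nonincreasing, convex functions of $r$. So $-\Theta'$ and $H/\nu$ are both nonnegative and nonincreasing, as required.

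For $p=r^2$ we have $\Theta=H$ and
\[
-\frac{HH'}{\nu}=a^2Fd_cd_n\Big[\frac{(-F')\,d_cd_n}{\nu}+\frac{F\,(2r+\delta)}{\nu}\Big].
\]
Only the last term needs attention. It equals
\[
\frac{d_m}{y}\,\frac{r^2-r_h^2}{r^2-r_0^2}+\frac{d_h}{y}\,\frac{r^2-r_m^2}{r^2-r_0^2}+(\delta-S)\frac F\nu .
\]
The first two terms are positive and decreasing. The third is nonnegative and nonincreasing because $\delta-S=-\gamma/a\ge0$.

\emph{Case (C).} Here $-H\Theta'/\sigma^2=m_s^2(-HH'/\nu)(\nu/r^2)$. By case (B) this is a product of nonnegative nonincreasing functions. \qed

\begin{thebibliography}{99}
\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. {\bf 106}, 231101 (2011).
\bibitem{Ghosh} S. G. Ghosh, L. Tannukij and P. Wongjun, Eur. Phys. J. C {\bf 76}, 119 (2016).
\bibitem{Bekenstein} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 949 (1973).
\bibitem{Zhu} Z. Zhu, S.-J. Zhang, C. E. Pellicer, B. Wang and E. Abdalla, Phys. Rev. D {\bf 90}, 044042 (2014).
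\bibitem{KZ} R. A. Konoplya and A. Zhidenko, Phys. Rev. D {\bf 90}, 064048 (2014).
\bibitem{BPT} P. Burikham, S. Ponglertsakul and L. Tannukij, \emph{Charged scalar perturbations on charged black holes in dRGT massive gravity}, arXiv:1709.02716.
\bibitem{Besset} N. Besset, \emph{Decay of the local energy for the charged Klein-Gordon equation in the exterior De Sitter-Reissner-Nordstr\"om spacetime}, arXiv:1812.09390.
\bibitem{BH} N. Besset and D. H\"afner, \emph{Existence of exponentially growing finite energy solutions for the charged Klein-Gordon equation on the De Sitter-Kerr-Newman metric}, arXiv:2004.02483.
\bibitem{HodFlat} S. Hod, Phys. Rev. D {\bf 91}, 044047 (2015).
\bibitem{HuangMai} J.-H. Huang and Z.-F. Mai, \emph{Superradiantly stable non-extremal Reissner-Nordstrom black holes}, arXiv:1503.01221.
\bibitem{Gajic} D. Gajic, \emph{Charged scalar fields on Reissner-Nordstr\"om spacetimes I: integrated energy estimates}, arXiv:2603.28874.
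\bibitem{Whiting} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).
\bibitem{CTdC} M. Casals and R. Teixeira da Costa, Commun. Math. Phys. {\bf 394}, 797 (2022).
\bibitem{Hintz} P. Hintz, \emph{Mode stability for the Klein-Gordon equation on subextremal Kerr-de Sitter spacetimes}, arXiv:2608.25868.
\bibitem{FS} F. Finster and J. Smoller, \emph{Error estimates for approximate solutions of the Riccati equation with real or complex potentials}, arXiv:0807.4406, and references therein.
\bibitem{Hartman} P. Hartman, Amer. J. Math. {\bf 83}, 154 (1961).
\bibitem{HodNariai} S. Hod, \emph{The instability spectra of near-extremal Reissner-Nordstr\"om-de Sitter black holes}, arXiv:1808.04077.
\end{thebibliography}

\end{document}
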